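\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Po{\operatorname{Po}}
\newcommand\eps{\varepsilon}
\newcommand\gl{\lambda}
\newcommand\cC{\mathcal C}
\newcommand\dto{\overset{\mathrm{d}}{\to}}
\newcommand\ze{Z_\eps}
\newcommand\zne{Z_{n\eps}}
\newcommand\znd{Z_{n\delta}}

\begin{document}

\title[Rigidity in the critical window]
{A short proof of the rigidity of the component sizes
in the critical window of the random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Janson and Spencer found the asymptotic mean and variance, as $\eps\to0$, of
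the sum of the points of size at least $\eps$ in the scaling limit of the
component sizes of the critical random graph; the variance tends to $0$.
We derive both formulas, and one more term of the variance, from a single tail
estimate for the component of a given vertex. The proof needs no enumeration
of connected graphs and no separate moment bounds for the large components.
\end{abstract}

\maketitle

\section{Introduction}

Fix a real number $\gl$ and let $p=n^{-1}+\gl n^{-4/3}$, so that the random
graph $G(n,p)$ lies in the critical window. List its component sizes, divided
by $n^{2/3}$, as $\xi_{n1}\ge\xi_{n2}\ge\dots$, and pad the list with zeros.
Aldous \cite[Corollary~2]{Aldous} showed that, as $n\to\infty$,
\begin{equation}\label{aldous}
(\xi_{ni})_{i\ge1}\dto(\xi_i)_{i\ge1}
\end{equation}
in the space of non-increasing, non-negative sequences with the $\ell^2$
metric. The limit consists of the excursion lengths of a reflected Brownian
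motion with parabolic drift. We shall use only that the limit exists, which is
what defines the point process $\Xi=\{\xi_i\}$.

Janson and Spencer \cite{JS} discovered that $\Xi$ is rigid: the sum
\[
\ze:=\sum_{i:\,\xi_i\ge\eps}\xi_i
\]
diverges as $\eps\to0$, while its variance vanishes. The purpose of this note
is to give a short proof of their theorem, in the following form.

\begin{theorem}\label{T1}
For every fixed real $\gl$, as $\eps\to0$,
\begin{align}
\E\ze&=\sqrt{\frac{2}{\pi\eps}}+\gl+\gl^2\sqrt{\frac{\eps}{2\pi}}+O(\eps),
\label{mean}\\
\Var\ze&=\sqrt{\frac{2\eps}{\pi}}+\frac{2\gl}{\pi}\,\eps+O(\eps^{3/2}).
\label{var}
\end{align}
In particular, $\E\ze\to\infty$ and $\Var\ze\to0$.
\end{theorem}

This is \cite[Theorem 1.1]{JS}, except that the last two terms of \eqref{var}
appear there as $O(\eps)$.

The only earlier proof that we know of is the original one. It finds the mean
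by a comparison with branching processes, and the variance by a second
argument that treats tree, unicyclic and complex components separately, using
results of Wright \cite{Wright} and Janson \cite{Multi}. The passage to the
limit rests on a moment bound \cite[Lemma 5.1]{JS}, obtained by adapting the
proof of a difficult lemma of Janson, Knuth, {\L}uczak and Pittel
\cite[Lemma 5]{giant}. The recent study of $\Xi$ by Sun \cite{Sun} also relies
on these enumerative tools. Janson and Warnke \cite{JW} bound related moments
by tree--graph inequalities instead.

We need none of these results. In Section~\ref{Stail} we estimate the tail of
the size of the component of one vertex; the three terms of \eqref{mean} come
from the three terms of the identity \eqref{three}. In Section~\ref{Svar} we
express the variance through this same tail, so the structure of the
components never enters. In Section~\ref{Spf} we let $n\to\infty$. The
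observation there is that rigidity supplies its own uniform integrability:
lowering the cutoff increases the sum and makes it nearly constant.

\begin{remark}\label{Rcredit}
We keep three ideas from \cite{JS}: to bound a component between two branching
processes, to compute the variance from the small components, and to compare
the expected number of pairs of components with a product of expectations.
The representation \eqref{clocks} is stated by R\'ath
\cite[Remark 2.2]{Rath}, who takes it from Martin and R\'ath \cite{MR}, and
\eqref{ratio} is a form of the change of measure in \cite[Lemma 2.1]{Rath}.
A cruder relative of Lemma~\ref{Lvar}, an upper bound with an extra factor of
order $k$, is in van der Hofstad \cite[Proposition 4.10]{vdH}.
We have not seen the uniform integrability argument \eqref{ui} elsewhere.
\end{remark}

\begin{remark}
The enumerative method of \cite{JS} also yields the exact intensity of $\Xi$
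and the convergence of all moments. Neither is needed for Theorem~\ref{T1},
and we do not reprove them.
\end{remark}

We end the introduction with some notation. Let $\cC$ be the component of
vertex~$1$ in $G(n,p)$, and put
\begin{equation}\label{theta}
\mu:=\gl n^{-1/3},\qquad \theta:=-\ln(1-p),\qquad
\text{so that}\quad n\theta=1+\mu+O(1/n).
\end{equation}
We assume that $n$ is large, and all implicit constants depend on $\gl$ only.
The letter $k$ always denotes an integer with $1\le k\le n^{2/3}$. Error terms
will be simplified, often without comment, by the inequalities
\begin{equation}\label{range}
k/n\le n^{-1/3}\le k^{-1/2}.
\end{equation}

\section{The component of a given vertex}\label{Stail}

For $c>0$, let $T_c\le\infty$ be the total size of a Galton--Watson tree with
offspring distribution $\Po(c)$. We use the classical facts that $T_1<\infty$
a.s.\ and that
\begin{equation}\label{borel}
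\P(T_c=j)=\frac{(cj)^{j-1}e^{-cj}}{j!},\qquad 1\le j<\infty;
\end{equation}
see Otter \cite{Otter} or Dwass \cite{Dwass}.

\begin{lemma}\label{Lcompare}
$\P\bigl(T_{(n-k)\theta}>k\bigr)\le\P(|\cC|>k)\le\P\bigl(T_{n\theta}>k\bigr)$.
\end{lemma}

\begin{proof}
Explore $\cC$ from vertex $1$, revealing in step $i$ the edges from the $i$th
vertex found to the vertices not yet found. Given the past, each of the latter
is found in this step with probability $p=1-e^{-\theta}$, independently of the
others. We may therefore give the vertices $2,\dots,n$ independent exponential
clocks of rate $\theta$, and let step $i$ find those whose clocks ring during
$(i-1,i]$. Then $|\cC|$ is the first integer $i\ge1$ such that fewer than $i$
clocks have rung by time $i$. The successive waiting times for a ring are
independent and exponential, with rates $c_j=(n-j)\theta$. Thus, if
$E_1,E_2,\dots$ are independent standard exponential variables,
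\begin{equation}\label{clocks}
\P(|\cC|>k)
=\P\Bigl(\frac{E_1}{c_1}+\dots+\frac{E_i}{c_i}\le i
 \text{ for } i=1,\dots,k\Bigr).
\end{equation}
If all the $c_j$ are replaced by a constant $c$, then the rings form a Poisson
process, the steps find independent $\Po(c)$ numbers of vertices, and the
right hand side becomes $\P(T_c>k)$. The right hand side is increasing in each
$c_j$, and $(n-k)\theta\le c_j\le n\theta$ for $j\le k$.
\end{proof}

\begin{lemma}\label{Ltail}
Uniformly for $1\le k\le n^{2/3}$,
\begin{equation}\label{tail}
\P(|\cC|>k)=\sqrt{\frac{2}{\pi k}}+\mu+\mu^2\sqrt{\frac{k}{2\pi}}
+O\Bigl(\frac1k+\frac kn\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{Lcompare} and \eqref{theta}, it is enough to prove the same
estimate for $\P(T_c>k)$ when $c=1+\mu+O(k/n)$.
Let $t_j:=\P(T_1=j)$ and $\beta:=c-1-\ln c\ge0$. By \eqref{borel},
$c\P(T_c=j)=t_je^{-\beta j}$. Since $\sum_jt_j=1$, it follows that
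\begin{equation}\label{three}
c\P(T_c>k)=\sum_{j>k}t_j+(c-1)+\sum_{j\le k}t_j\bigl(1-e^{-\beta j}\bigr).
\end{equation}
Stirling's formula gives $t_j=(2\pi)^{-1/2}j^{-3/2}+O(j^{-5/2})$, and hence
\[
\sum_{j>k}t_j=\sqrt{\frac2{\pi k}}+O(k^{-3/2}),
\qquad
\sum_{j\le k}jt_j=\sqrt{\frac{2k}\pi}+O(1).
\]
Since $c-1=O(n^{-1/3})$, we have $\beta=\frac12(c-1)^2+O(1/n)$, and for
$j\le k$,
\[
\frac{1-e^{-\beta j}}{j}=\beta+O(k\beta^2)
=\frac{\mu^2}2+O\bigl(kn^{-4/3}+n^{-1}\bigr)
=\frac{\mu^2}2+O\bigl(k^{1/2}/n\bigr).
\]
The last sum in \eqref{three} is therefore $\mu^2\sqrt{k/(2\pi)}+O(\mu^2+k/n)$,
where $\mu^2=O(1/k)$. So $c\P(T_c>k)$ equals the right hand side of
\eqref{tail}. This is $O(k^{-1/2})$ by \eqref{range}, and multiplying it by
$1/c=1+O(k^{-1/2})$ changes it by only $O(1/k)$.
\end{proof}

\section{The variance in $G(n,p)$}\label{Svar}

Let $N_k$ be the number of vertices in components of size greater than $k$,
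and let $\chi_k:=\E\bigl(|\cC|;\,|\cC|\le k\bigr)$.

\begin{lemma}\label{Lvar}
Uniformly for $1\le k\le n^{2/3}$,
\begin{align}
\Var N_k&=n\chi_k+n\chi_k^2\bigl(\mu+O(k/n)\bigr),\label{varN}\\
\chi_k&=\sqrt{2k/\pi}+O\bigl(\ln n+k^{3/2}n^{-2/3}\bigr).\label{chi}
\end{align}
\end{lemma}

\begin{proof}
Let $X_j$ be the number of components of size $j$. Then
$n-N_k=\sum_{j\le k}jX_j$ and $\sum_{j\le k}j^2\E X_j=n\chi_k$.

Let $i,j\le k$, and take two disjoint vertex sets of sizes $i$ and $j$. The
events that they are components depend on disjoint sets of edges, except that
both require the $ij$ edges between the sets to be absent. The probability
that both occur is thus the product of their probabilities times
$(1-p)^{-ij}=e^{\theta ij}$. Summing over the sets, we see that the expected
number of ordered pairs of distinct components of sizes $i$ and $j$ is
$r_{ij}\E X_i\E X_j$, where
\begin{equation}\label{ratio}
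r_{ij}:=e^{\theta ij}\binom{n-i}{j}\Big/\binom nj
=e^{\theta ij}\prod_{l=0}^{j-1}\Bigl(1-\frac{i}{n-l}\Bigr).
\end{equation}
Each factor of the product has logarithm $-i/n+O(ik/n^2)$, so by \eqref{theta},
\[
\ln r_{ij}=\frac{ij}{n}\bigl(\mu+O(k/n)\bigr).
\]
This is $O(ijn^{-4/3})=O(1)$, and its square is $O(ijk/n^2)$. Hence the same
estimate holds for $r_{ij}-1$. Substituting it in
\[
\Var N_k=\sum_{j\le k}j^2\E X_j+\sum_{i,j\le k}ij\,(r_{ij}-1)\E X_i\E X_j
\]
gives \eqref{varN}.

For \eqref{chi}, write
$\chi_k=\sum_{j=0}^{k-1}\bigl(\P(|\cC|>j)-\P(|\cC|>k)\bigr)$.
The term with $j=0$ is at most $1$. In the other terms we apply \eqref{tail}
twice; the summand $\mu$ cancels, and there remains
\[
\sqrt{2/\pi}\,\bigl(j^{-1/2}-k^{-1/2}\bigr)+O\bigl(1/j+k^{1/2}n^{-2/3}\bigr).
\]
Now sum, using $\sum_{j=1}^{k-1}(j^{-1/2}-k^{-1/2})=k^{1/2}+O(1)$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{Spf}

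Fix $0<\eps\le1$, and let $o(1)$ refer to $n\to\infty$. With
$k:=\lceil\eps n^{2/3}\rceil-1$, we have
\[
\zne:=\sum_{i:\,\xi_{ni}\ge\eps}\xi_{ni}=n^{-2/3}N_k.
\]
Thus $\E\zne=n^{1/3}\P(|\cC|>k)$. By Lemma~\ref{Lvar},
$\Var\zne=a+a^2(\gl+O(\eps))$, where
$a:=n^{-1/3}\chi_k=\sqrt{2\eps/\pi}+O(\eps^{3/2})+o(1)$.
Together with Lemma~\ref{Ltail}, this gives
\begin{align}
\E\zne&=\sqrt{\frac{2}{\pi\eps}}+\gl+\gl^2\sqrt{\frac{\eps}{2\pi}}
 +O(\eps)+o(1),\label{meann}\\
\Var\zne&=\sqrt{\frac{2\eps}{\pi}}+\frac{2\gl}{\pi}\,\eps
 +O(\eps^{3/2})+o(1).\label{varn}
\end{align}

These two estimates imply that the sequence $(\zne^2)_n$ is uniformly
integrable. Indeed, let $0<\delta<\eps$ and $M:=2\sup_n\E\znd$, which is
finite by \eqref{meann} with $\delta$ in place of $\eps$. If $\zne>M$, then
$\znd\ge\zne>2\E\znd$, and so $\zne\le\znd\le2(\znd-\E\znd)$. Consequently,
by \eqref{varn},
\begin{equation}\label{ui}
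\limsup_{n\to\infty}\E\bigl(\zne^2;\,\zne>M\bigr)
\le4\limsup_{n\to\infty}\Var\znd=O(\delta^{1/2}).
\end{equation}
Since $\delta$ can be taken arbitrarily small and each $\zne$ is bounded, the
claim follows.

Call $\eps$ \emph{regular} if $\P(\xi_i=\eps)=0$ for every $i$; this excludes
at most countably many values. The map $x\mapsto\sum_{i:\,x_i\ge\eps}x_i$ on
the space in \eqref{aldous} is continuous at every $x$ with no coordinate
equal to $\eps$. For regular $\eps$, we therefore have $\zne\dto\ze$. By
uniform integrability, $\E\ze^2<\infty$ and the first two moments converge, so
\eqref{mean} and \eqref{var} follow from \eqref{meann} and \eqref{varn}.

For any other $\eps\le1$, choose regular $\eps_m\uparrow\eps$. Then
$Z_{\eps_m}\downarrow\ze$ a.s., and the first two moments converge by
dominated convergence. As the implicit constants depend on $\gl$ only,
\eqref{mean} and \eqref{var} pass from $\eps_m$ to $\eps$.
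\qed

\end{document}
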